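\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{cnj}{Conjecture}
\newtheorem*{mainteo}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{The growth of the Yokota invariant of simple polyhedra}
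\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every trivalent polyhedral graph, and for the dual of every such graph, the largest value of the Yokota invariant grows exponentially at the rate predicted by Belletti's Upper Bound Conjecture. The proof combines steepest descent, skein theory and the volume inequality for representations. We deduce the Turaev--Viro Volume Conjecture for the cusped manifolds associated with all these graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chen and Yang \cite{CY} predicted that hyperbolic volume can be read from the Turaev--Viro invariants at the root of unity $e^{2\pi i/r}$. Here and below $r$ is odd.

\begin{cnj}[The Turaev--Viro Volume Conjecture]\label{cy}
Every hyperbolic $3$-manifold $M$ of finite volume satisfies
$\lim_{r\to\infty}\frac{2\pi}{r}\log TV_r(M,e^{2\pi i/r})=\Vol(M)$.
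\end{cnj}

For fundamental shadow links this follows from a sharp bound on the $6j$-symbol \cite{BDKY}. Belletti \cite{Bel} proposed a similar bound for the Yokota invariant $Y_r$ of any polyhedral (that is, planar and $3$-connected) graph $\Gamma$. Let $P_\Gamma$ be the right-angled ideal polyhedron with one vertex for each edge of $\Gamma$, and one face for each vertex and each face of $\Gamma$. It is the truncation of the rectification $\overline\Gamma$. Its volume $\Vol(\overline\Gamma)$ is the supremum of the volumes of proper generalized hyperbolic polyhedra with $1$-skeleton $\Gamma$ \cite{Max}.

\begin{cnj}[The Upper Bound Conjecture]\label{ub}
All $r$-admissible colorings $n$ of a polyhedral graph $\Gamma$ satisfy
\[\frac\pi r\log|Y_r(\Gamma,n)|\le\Vol(\overline\Gamma)+O\Big(\frac{\log r}r\Big),\]
and the constant even coloring $\frac{r-2\pm1}2$ attains this rate.
\end{cnj}

The main theorem of \cite{Bel} treats the graphs generated from the tetrahedron by blowing up trivalent vertices and subdividing triangles. For these graphs $P_\Gamma$ is a union of regular ideal octahedra, and the problem reduces to the $6j$-symbol. The results of \cite{WY,IMP} on augmented links also concern octahedral manifolds, and those of \cite{BY1,BY2} concern polyhedra assembled from generalized tetrahedra. The recent papers \cite{Shen,MWYY} treat Dehn fillings of fundamental shadow links that are long or lose little volume. We are not aware of an earlier sharp bound for general trivalent graphs. Our main result requires no decomposition of the polyhedron.

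\begin{mainteo}
Let $\Gamma$ be a polyhedral graph whose vertices are all trivalent, or whose faces are all triangles. Then
\[\lim_{r\to\infty}\frac\pi r\log\max_n|Y_r(\Gamma,n)|=\Vol(\overline\Gamma),\]
where $n$ ranges over the $r$-admissible colorings.
\end{mainteo}

This includes the cube, the dodecahedron and all prisms. The upper bound extends to a larger class that contains all pyramids and all the graphs treated in \cite{Bel} (Corollary \ref{class}). As an application, Theorem \ref{tv} proves Conjecture \ref{cy} for the manifold that \cite{Bel} builds from four copies of $P_\Gamma$, for every $\Gamma$ as in Theorem \ref{main}.

We fall short of the full Conjecture \ref{ub} in three respects. Our error term is $o(1)$ and not $O(\log r/r)$. Sharpness is proved with colorings that, in the trivalent case, are only known to satisfy $n_e/r\to1/2$. Finally, arbitrary polyhedral graphs remain open.

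Here is the idea. We write the Kauffman bracket as a contour integral. After a generic deformation, its growth rate is a critical value of a dilogarithmic potential. The danger is that the relevant critical point degenerates when the deformation is removed, in which case we have no geometric bound on its value. We exclude this by realizing the deformation through skein operators. The limiting critical point then defines a representation, whose volume cannot exceed the hyperbolic volume. This settles generic colorings, and the others follow by varying $q$.

Several ingredients come from earlier work. The use of steepest descent cycles follows Pham \cite{Pham} and Witten \cite{Wit}, and the saddle point method at these roots of unity was developed by Ohtsuki \cite{Oht}. Recursions for planar graphs were related to polyhedra in \cite{CGV}, and the semiclassical study of curve operators is due to March\'e and Paul \cite{MP}. The angles used for the lower bound are those of circle patterns, as in \cite{BS}.

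Section \ref{s:bracket} sets up the state sum and the skein operators. Section \ref{s:vol} contains the geometric inequality and Section \ref{s:desc} the analytic tool. We prove the upper bound in Section \ref{s:upper} and its sharpness in Section \ref{s:sharp}. Section \ref{s:tv} gives the application to Conjecture \ref{cy}.

\section{The Kauffman bracket and the Yokota invariant}\label{s:bracket}

\subsection{Conventions}
We take $q=e^{\pi i/N}$ with $N>0$ real, and $[m]=(q^m-q^{-m})/(q-q^{-1})$. The conjectures concern $N=r/2$. The letter $C$ denotes constants that may change from line to line.

Let $n$ be a coloring of a trivalent graph. A \emph{corner} $c$ is a pair formed by a vertex $v$ and an adjacent face. If $e,e'$ bound $c$ and $e''$ is the third edge at $v$, put $m_c=(n_e+n_{e'}-n_{e''})/2$, and let $T_v=\sum_{c\text{ at }v}m_c$. The coloring is \emph{admissible} if the $m_c$ are non-negative integers, and \emph{$r$-admissible} if moreover all $T_v\le r-2$. With the bracket $\langle\Gamma,n\rangle$ normalized as in \cite{KL},
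\[Y_r(\Gamma,n)=\frac{\langle\Gamma,n\rangle^2}{\prod_v\Theta_v},\qquad
\Theta_v=(-1)^{T_v}\frac{[T_v+1]!\prod_{c\text{ at }v}[m_c]!}{\prod_{e\text{ at }v}[n_e]!}.\]
For other graphs one replaces each vertex by a trivalent tree and sums over the colors $k$ of the new edges with weights $\Delta_k=(-1)^k[k+1]$. As in \cite{Bel}, colors are even in Conjecture \ref{ub} and Theorem \ref{main}. In the proofs we allow odd colors too.

\begin{oss}
We use squares, as in \cite{BY1}, where \cite{Bel} writes squared absolute values. For trivalent graphs this does not affect $|Y_r|$.
\end{oss}

Let $\Lambda$ be the Lobachevsky function. We use the standard estimate
\begin{equation}\label{fact}
\frac1N\sum_{k=1}^m\log\Big|2\sin\frac{\pi k}N\Big|=-\frac1\pi\Lambda\Big(\frac{\pi m}N\Big)+o(1).
\end{equation}
It holds for $m<r$ when $N=r/2$, and for $m=O(N)$ when $N$ stays in a fixed irrational class modulo $1$.

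Until the proof of Theorem \ref{main}, $\Gamma$ is trivalent and polyhedral, with $E$ edges. Let $G$ be obtained from $\Gamma$ by replacing every vertex by a triangle. We call the edges of $G$ \emph{sides}. A side $j$ is either a corner, and then $\eps_j=1$, or an edge $e$ of $\Gamma$, and then $\eps_j=-1$ and $m_j=n_e$. The \emph{regions} of $G$ correspond to the vertices and faces of $\Gamma$. We write $d,\bar d$ for the two orientations of a side, and $\partial a$ for the set of oriented sides having the region $a$ on their left.

When $n/N\to\nu\in\R^E$, we denote the limits of $m_j/N$ and $T_v/N$ by $\mu_j$ and $\sigma_v$. We call $\nu$ \emph{nondegenerate} if all $\mu_j$ and $\sigma_v$ are positive and not integers. Put
\begin{equation}\label{theta}
\vartheta_v=\Lambda(\pi\sigma_v)+\sum_{c\text{ at }v}\Lambda(\pi\mu_c)-\sum_{e\text{ at }v}\Lambda(\pi\nu_e),
\end{equation}
so that $\frac1N\log|\Theta_v|\to-\vartheta_v/\pi$.

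\subsection{The state sum}
We use the usual vector model of the Temperley--Lieb category (see \cite{CFS}). A strand carries the space spanned by $X,Y$, and the cup and the cap both have the coefficients of $i(q^{-1/2}X\otimes Y-q^{1/2}Y\otimes X)$. The image of the $m$-th Jones--Wenzl projector is identified with the degree $m$ part of the algebra $XY=qYX$. In the basis $e(k,l)=q^{-kl/2}X^kY^l$, the product and the $m$-colored cup are
\[e(k,l)e(k',l')=q^{(kl'-lk')/2}e(k+k',l+l'),\qquad
\sum_{k+l=m}i^m(-1)^lq^{(l-k)/2}\qb mk\, e(k,l)\otimes e(l,k).\]
The $m$-colored cap is inverse to the cup. Draw each vertex of $\Gamma$ with its legs pointing up, so that it consists of three cups followed by three products.

A \emph{state} assigns integers $k_d\ge0$ to the oriented sides, with $k_d+k_{\bar d}=m_d$, so that $k_d-m_d/2$ is a flow on $G$. The number $k_d$ counts the letters $Y$ where $d$ points up. Equivalently, the label of an edge is the sum of the labels of the two corners at either of its ends. Orienting each side arbitrarily, we get
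\begin{equation}\label{state}
\langle\Gamma,n\rangle=\sum_{\text{states}}\omega(k)\prod_j\qb{m_j}{k_j}^{\eps_j},
\end{equation}
where $\omega(k)$ collects the phases of the products, cups and caps.

Cut an edge $e_0$, with faces $f_0$ on its left and $f_1$ on its right. The resulting tangle is the scalar
\[\psi(n)=\langle\Gamma,n\rangle/\Delta_{n_{e_0}},\]
which we compute on the vector $Y^{n_{e_0}}$. This fixes the state on the five sides that meet the endpoints $h_0,h_1$ of $e_0$ in $G$. We name these points so that corners $d$ pointing into $h_1$ have $k_d=0$, and corners pointing into $h_0$ have $k_d=m_d$. Let $G'$ be $G$ without $h_0,h_1$ and those five sides. The four regions at $h_0,h_1$ are \emph{outer}. The other $E-2$ are \emph{inner}.

States are described by heights $t_a$ on the regions, with $t_{f_0}=0$ and
$k_d=m_d/2+t_{\mathrm{right}(d)}-t_{\mathrm{left}(d)}$. The outer heights are fixed, and $t_{f_1}=n_{e_0}/2$. At a vertex $v$ whose corners have numbers $m_1,m_2,m_3$ and face heights $t_1,t_2,t_3$, the three products contribute $q^{-T_vt_v+\sum(T_v-m_i)t_i/2}$. The three cups contribute $q^{-t_v}$, and all remaining powers of $q$ involve only face heights. Hence, up to a constant of modulus one,
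\begin{equation}\label{phase}
\omega(k)=\prod_j(-1)^{k_j}\prod_{a\text{ inner}}q^{\phi_at_a},\qquad
\phi_v=-T_v-1,\qquad \phi_f=-\sum_{d\in\partial f}\eps_dm_d+O(1),
\end{equation}
where $O(1)$ is an integer that depends only on the drawing.

\subsection{Insertions}
Put $x_a=q^{2t_a}$. For a polynomial $g$ in these variables, let $Z_n(g)$ be the state sum for $\psi(n)$ with each term multiplied by $g(x)$. Let $\|g\|$ be the sum of the moduli of the coefficients of $g$.

For an inner vertex $v$ with adjacent face variables $x_1,x_2,x_3$, define
\[A_\pm=\prod_{i=1}^3(q^{\pm m_i}x_v-x_i),\qquad Q_v=\frac{A_+-A_-}{x_v},\qquad
\partial g=\frac{g|_{x_v\mapsto q^2x_v}-g}{x_v}.\]
Note that $Q_v$ is a quadratic form. By \eqref{state} and \eqref{phase}, the summand $s(t_v)$ satisfies
$s(t_v+1)A_+(q^2x_v)/(q^2x_v)=s(t_v)A_-(x_v)/x_v$. Multiplying by $g(q^2x_v)$ and summing gives
\begin{equation}\label{vertex}
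Z_n(Q_vg)=Z_n(A_-\,\partial g).
\end{equation}

By a \emph{difference operator} we mean a finite sum $(O\varphi)(n)=\sum_\kappa a_\kappa\varphi(n+\kappa)$. Here the $a_\kappa$ are rational functions of $q^{1/2}$ and the $q^{n_e/2}$, regular at $q^{1/2}=1$, $q^{n_e/2}=e^{\pi i\nu_e/2}$ for every nondegenerate $\nu$. Its \emph{symbol} at $(\nu,\chi)$, where $\chi\in\C^E$, is the value of $\sum a_\kappa e^{\kappa\cdot\chi}$ at that point. Symbols are multiplicative.

\begin{lem}\label{ops}
There are difference operators $X_f$, one for each face, with the following properties.
\begin{enumerate}
\item If $g$ is a homogeneous polynomial in the face variables, with coefficients independent of $n$, then $Z_n(g)=(g(X)\psi)(n)$ up to a power of $q$ depending only on $\deg g$. This holds for any ordering of the operators.
\item Suppose that the symbols of all difference operators annihilating $\psi$ vanish at $(\nu,\chi)$. Then there are matrices $g_f\in SL_2(\C)$ with
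\[g_{f_0}=1,\qquad g_{f_1}=\operatorname{diag}(e^{\pi i\nu_{e_0}},e^{-\pi i\nu_{e_0}}),\qquad \tr(g_f^{-1}g_{f'})=2\cos\pi\nu_e\]
whenever $e$ separates $f$ from $f'$, such that the symbol of $X_f$ is the upper left entry of $g_f$.
\end{enumerate}
\end{lem}

\begin{proof}
Add a strand of color $1$ to the left of the cut graph, with $Y$ at both ends. Let it make a horizontal excursion over the diagram to a region $a$ and return under the diagram. With the Kauffman parameter $q^{1/2}$, a crossing sends $Y\otimes Y$ to $q^{1/2}Y\otimes Y$ and $Y\otimes X$ to $q^{-1/2}X\otimes Y$, and its matrix is symmetric. So the excursion multiplies each state by $x_a$. Several nested strands insert the corresponding monomial, times a factor $q$ for each pair of strands.

If $a=f$ is a face, push the innermost strand onto the boundary of a neighborhood of $\Gamma$ and fuse it with the edges. This does not involve the other strands. By the formulas of \cite{MV}, the result is a difference operator applied to the diagram without that strand (compare \cite{MP,DS}). On the two ends of $e_0$ only the color $n_{e_0}+1$ contributes, because $Y^{\otimes(n_{e_0}+1)}$ is fixed by the projector. This defines $X_f$ and proves (1).

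In the same way, links in a collar of the boundary of the exterior $H$ of $\Gamma$ act by difference operators, and stacking corresponds to composition. If two links are isotopic in $H$, the difference of their operators annihilates $\psi$. Every link in $H$ can be pushed into the collar. Thus the symbols at $(\nu,\chi)$ define a character of the skein algebra of $H$ at parameter $1$. Multiplying each plane diagram by $-1$ to the number of its self-crossings changes the parameter to $-1$. By \cite{Bul} there is then $\rho\colon\pi_1(H)\to SL_2(\C)$ such that each knot $K$ drawn without self-crossings has symbol $-\tr\rho(K)$.

Let $g_f$ be the image of the loop through $f$ and $f_0$. The meridian of $e$ acts by $-q^{n_e+1}-q^{-n_e-1}$, which gives the stated traces. Put $\lambda=e^{\pi i\nu_{e_0}}$ and conjugate $g_{f_1}$ to $\operatorname{diag}(\lambda,\lambda^{-1})$. Close the strand defining $X_f$ along $e_0$. The resulting knot has symbol $-(x^++x^-)$, where $x^\pm$ comes from the color $n_{e_0}\pm1$ and $x^+$ is the symbol of $X_f$. Adding a negative full twist around $e_0$ multiplies $x^\pm$ by $\lambda^{\mp1}$. Hence
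$\tr g_f=x^++x^-$ and $\tr(g_fg_{f_1}^{-1})=\lambda^{-1}x^++\lambda x^-$, which proves (2).
\end{proof}

\begin{lem}\label{growth}
Let $n/N$ range over a compact set of nondegenerate points. There are $C,\delta_0>0$ such that, if $\deg g+2j\le D$ and $1\le D\le\delta_0N$, then
\[|Z_n(Q_v^jg)|\le (D/N)^{j/2}\,N^CC^D\,\|g\|\max_{|n'-n|\le CD}|\psi(n')|.\]
\end{lem}

\begin{proof}
First let $j=0$. By \eqref{vertex}, $Z_n$ kills $x_v^{k-1}(A_+-q^{2k}A_-)$ times any monomial in the other variables. The leading coefficient $q^{T_v}-q^{2k-T_v}$ is bounded away from $0$ for $k\le\delta_0N$. So, at the cost of a factor $C^D$, we may assume that $g$ is a monomial of degree at most one in each vertex variable.

These vertex variables are inserted by a bounded number of strands through the triangles of $G$, which we take to be innermost. Fuse them with $G$ and collapse the triangles. All colors change by bounded amounts. By the formula for the tetrahedral coefficient \cite{KL,MV}, each resulting coefficient is a bounded sum of ratios of boundedly many quantum integers, with arguments at bounded distance from $0$, an $m_j$ or a $T_v$. It is therefore at most $N^C$. Lemma \ref{ops}(1) handles the face variables at a cost $C^D$.

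Now put $\delta=D/N$, and let $a_j$ be the supremum of $|Z_n(Q_v^jg)|/\|g\|$ over $\deg g\le D-2j$. We have $\|\partial g\|\le C\delta\|g\|$, $\|\partial Q_v\|\le C/N$, and
\[\partial(Q_v^jg)=Q_v^j\,\partial g+g(q^2x_v)\sum_{k=1}^j\binom jkQ_v^{j-k}x_v^{k-1}(\partial Q_v)^k.\]
So \eqref{vertex} gives $a_{j+1}\le C\delta a_j+\sum_{k=1}^j(C\delta)^ka_{j-k}$. By induction $a_j\le(C'\sqrt\delta)^ja_0$.
\end{proof}

\section{A volume inequality for polyhedra}\label{s:vol}

Let $D$ now denote the Bloch--Wigner dilogarithm. Let $\vol$ be the signed volume of an ideal tetrahedron, so that $\vol(\infty,0,1,\zeta)=D(\zeta)$. It is an alternating, M\"obius invariant cocycle. The following equations will describe our critical points.

\begin{dfn}\label{sol}
Let $\nu$ be nondegenerate. A \emph{solution over $\nu$} assigns a number $\zeta_d\in\C\setminus\{0,1\}$ to each oriented side of $G'$, so that
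\[\zeta_d\zeta_{\bar d}=e^{-2\pi i\eps_d\mu_d},\qquad \prod_{d\in\partial a}\zeta_d=1,\qquad
\prod_{d\text{ leaving }h}\frac{\zeta_d-1}{\zeta_{\bar d}^{-1}-1}=1\]
for all sides $d$, inner regions $a$ and vertices $h$ of $G'$. In the last product, a side of $G$ leading to $h_1$ or $h_0$ contributes the limit of its factor as $\zeta_d\to0$ or $\zeta_d\to\infty$ respectively, with $\zeta_{\bar d}$ given by the first equation.
\end{dfn}

\begin{prop}\label{geom}
Every solution satisfies $\sum_dD(\zeta_d)+\sum_v\vartheta_v\le2\Vol(\overline\Gamma)$.
\end{prop}

\begin{proof}
We use the following theorem of Francaviglia \cite{Fra}. Let $M$ be an oriented cusped hyperbolic manifold with an ideal triangulation, and label the ideal vertices of its universal cover by points of $\C P^1$, equivariantly for a representation in $PSL_2(\C)$. Then the signed volumes of the tetrahedra add up to the volume of the representation, which is at most $\Vol(M)$.

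\step{Step 1: two configurations of points.}
For every region $a$ choose $\xi_{a,h}\ne0$ at its vertices $h\in G'$, with $\xi_{a,h'}=\zeta_d\xi_{a,h}$ for $d=(h,h')\in\partial a$. By the third equation at the trivalent vertices of $G'$, we can rescale these families so that $\xi_{a,h'}-\xi_{a,h}$ is the same for the two regions along each side. Thus $\xi_{a,h}=p_h-y_a$ for some $p_h,y_a\in\C$. The numbers $\zeta_d^{-1}$ satisfy the same equations with $\nu$ negated and $h_0,h_1$ exchanged, so they give points $p'_h,y'_a$. For each $a$ there is a M\"obius map $\gamma_a(p)=y'_a+\mathrm{const}/(p-y_a)$ sending $p_h$ to $p'_h$ for all these vertices $h$ of $a$.

The equations at the four bivalent vertices of $G'$ say that the three regions at $h_1$ have the same $y_a$, and that the three regions at $h_0$ have the same $y'_a$. Call these points $p_{h_1}$ and $p'_{h_0}$, and put $p_{h_0}=p'_{h_1}=\infty$. Then $\gamma_a(p_h)=p'_h$ for all vertices $h$ of $a$ in $G$, and adjacent vertices have distinct labels.

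If $d=(h,h')$ has $a$ on its left and $b$ on its right, differentiation shows that
\begin{equation}\label{mult}
\gamma_a^{-1}\gamma_b\text{ fixes }p_h,p_{h'}\text{ and has multiplier }e^{-2\pi i\eps_d\mu_d}\text{ at }p_{h'}.
\end{equation}
This extends to the sides outside $G'$, since the three multipliers at a vertex have product $1$.

Triangulate the regions without adding vertices. Let $\mathcal V(p)$ be the sum of $\vol(o,\triangle)$ over the labeled triangles; it does not depend on $o$. By the cocycle relation,
\[\sum_{(h,h')\in\partial a}\vol(\infty,y_a,p_h,p_{h'})=\sum_{\triangle\subset a}\big(\vol(\infty,\triangle)-\vol(y_a,\triangle)\big).\]
The terms on the left are $D(\zeta_d)$ for sides of $G'$, and $0$ for the other sides. Since $\gamma_a(y_a)=\infty$, we obtain $\sum_dD(\zeta_d)=\mathcal V(p)-\mathcal V(p')$.

\step{Step 2: collapsing the edges.}
Let $h,h'$ be the ends in $G$ of an edge $e$, with $h$ on the triangle $v$. Replace $(p_h,p'_h)$ by $(p_{h'},p'_{h'})$. The maps $\gamma_f$ of the faces still send $p$ to $p'$. To compute the effect on $v$, number its vertices $1=h,2,3$ along $\partial v$. Let $\mu_i$ belong to the corner opposite to $i$, and put $s_i=e^{-2\pi i\mu_i}$. Normalize so that $\gamma_v=1$ and $(p_1,p_2,p_3)=(\infty,0,1)$. By \eqref{mult}, the two faces along $e$ have maps $p\mapsto s_3p$ and $p\mapsto1+(p-1)/s_2$. Hence
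\[p_{h'}=\frac{s_2-1}{s_2s_3-1},\qquad p'_{h'}=s_3p_{h'}=\overline{p_{h'}}.\]
Compute the change in $\mathcal V(p)-\mathcal V(p')$ by coning from the old label of $h$. The triangles inside faces cancel, and what remains is
\[2D(p_{h'})=2\big(\Lambda(\pi\mu_2)+\Lambda(\pi\mu_3)-\Lambda(\pi\mu_2+\pi\mu_3)\big).\]

The new $\gamma_v$ fixes $0$ and $1$, with multiplier $s_2s_3$ at $0$. So \eqref{mult} still holds on the corners of $v$, with $(\mu_1,\mu_2,\mu_3)$ replaced by $(\sigma_v,-\mu_3,-\mu_2)$. This amounts to negating $\nu_e$ in all the formulas attached to $v$. By \eqref{theta} it lowers $\vartheta_v$ by exactly $2D(p_{h'})$. Therefore
\[I=\mathcal V(p)-\mathcal V(p')+\sum_v\vartheta_v\]
is unchanged. The triangle $v$ still has distinct labels, by nondegeneracy, so the operation can be repeated.

\step{Step 3: gluing.}
Collapse each edge onto one of its ends, obtaining labelings $p_+,p'_+$ of the vertices of $P_\Gamma$. Collapsing onto the opposite ends gives $p_-,p'_-$. At each $v$ the two resulting triples $(\mu_i)$ are opposite. So the terms $\vartheta_v$ cancel, and
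\[2I=\mathcal V(p_+)-\mathcal V(p'_+)+\mathcal V(p_-)-\mathcal V(p'_-).\]
Let $M_\Gamma$ be obtained by doubling $P_\Gamma$ along the faces coming from vertices of $\Gamma$, and then doubling along the remaining boundary. Label its four polyhedra by $p_\pm,p'_\pm$. Across a face $f$, match $p_\pm$ with $p'_\pm$ by $\gamma_f$. Across a triangle $v$, match $p_\pm$ with $p'_\mp$ by the unique M\"obius map that does so.

The holonomy around the edge of $M_\Gamma$ given by a corner fixes both endpoints. Its multiplier is the product of the multipliers \eqref{mult} for $p_+$ and $p_-$, which is $1$. So the labels develop equivariantly, and $2I\le\Vol(M_\Gamma)=4\Vol(\overline\Gamma)$.
\end{proof}

\section{Steepest descent}\label{s:desc}

Fix primitive, pairwise non-proportional integral linear forms $\ell_j$ on $\C^\dd$, and signs $\eps_j$. We study sequences, indexed by $N\to\infty$, of functions on $(\C/\Z)^\dd$ of the form
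\begin{equation}\label{R}
R(\tau)=e^{2\pi i\,a\cdot\tau}\prod_j\prod_{k=0}^{m_j-1}\Big(2\sin\pi\big(\ell_j(\tau)+\tfrac{b_j+k}N\big)\Big)^{\eps_j}.
\end{equation}
Here $a$ and $b_j$ are real, the \emph{classes} of $N$ and $b_j$ modulo $1$ are constant, and $(a,b_j,b_j+m_j)/N$ tends to a \emph{parameter} $\theta=(\alpha,\beta_j^-,\beta_j^+)$.

The zeros and poles of $R$ accumulate on the \emph{strings} $\{p-\beta_j^+\le\ell_j\le p-\beta_j^-\}$, $p\in\Z$. Their \emph{ends} are the hyperplanes $\ell_j+\beta_j^\pm\in\Z$. On the complement of the ends, define a map $F$ to $(\C^*)^\dd$ and a function $V$ by
\begin{gather*}
F(\tau)^v=e^{2\pi i\,\alpha\cdot v}\prod_j\Big(\frac{\sin\pi(\ell_j(\tau)+\beta_j^+)}{\sin\pi(\ell_j(\tau)+\beta_j^-)}\Big)^{\eps_j\ell_j(v)}\qquad(v\in\Z^\dd),\\
V(\tau)=\frac1{2\pi}\sum_j\eps_j\Big(D\big(e^{2\pi i(\ell_j(\tau)+\beta_j^-)}\big)-D\big(e^{2\pi i(\ell_j(\tau)+\beta_j^+)}\big)\Big).
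\end{gather*}
A \emph{critical point} is a solution of $F(\tau)=1$, and $V(\tau)$ is its \emph{value}.

We call $\theta$ \emph{regular} if two conditions hold: the ends through any point have linearly independent forms $\ell_j$, and $F$ is a finite, possibly empty, unramified covering over a neighborhood of $1$. A morphism between irreducible complex varieties of equal dimension is such a covering over a dense Zariski open set. Since $\alpha$ only multiplies $F$ by $e^{2\pi i\alpha}$, it follows that the non-regular parameters lie in the zero set of a nonzero trigonometric polynomial.

\subsection{Chains and modes}
Contours must be allowed to cross the strings, so we give them coefficients that cancel the poles. Let $w$ be a formal variable standing for $e^{2\pi iN\tau}$, and put
$\varpi_{j,p}=1-e^{2\pi i(b_j-pN)}w^{\ell_j}$. This expression is constant along our sequence, and it vanishes at the zeros or poles that form the string $(j,p)$.

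Let $g_\tau$ be the product of the $\varpi_{j,p}^{-\eps_j}$ over the strings through $\tau$, where a string includes its ends only if $\eps_j=-1$. A coefficient is \emph{allowed at $\tau$} if it is $g_\tau$ times a polynomial in the coordinates of $\C^\dd$, in $w^{\pm1}$, and in those $\varpi_{j,p}^{-1}$ for which $\ell_j(\tau)\notin\R$. This is an open condition on $(\tau,\theta)$.

A \emph{chain} is a finite sum $\mathcal C=\sum g_\sigma\sigma$ of smooth simplices in $\C^\dd$, with $g_\sigma$ allowed on all of $\sigma$. We work modulo translations by $v\in\Z^\dd$, which act on the coefficients by $\tau\mapsto\tau+v$, $w\mapsto e^{2\pi iNv}w$. For large $N$ each $g_\sigma R$ is holomorphic near $\sigma$. So $\int_{\mathcal C}R=\sum\int_\sigma g_\sigma R\,d\tau$ is defined, and homologous $\dd$-cycles have equal integrals for large $N$.

The \emph{height} of a coefficient $g$ is the continuous function
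\[S_g(\tau)=-2\pi\alpha\cdot\im\tau+\sum_j\eps_j\int_{\beta_j^-}^{\beta_j^+}\log|2\sin\pi(\ell_j(\tau)+s)|\,ds+\mathrm v_g(\tau).\]
For a Laurent polynomial, $\mathrm v_g$ is the maximum of $-2\pi k\cdot\im\tau$ over its monomials $w^k$. For a quotient it is the difference of two such maxima. Let $H_{\mathcal C}(\tau)$ be the maximum of $S_{g_\sigma}(\tau)$ over the simplices containing $\tau$, and call $\max H_{\mathcal C}$ the \emph{level} of $\mathcal C$.

The functions $\frac1N\log|R|$ and $\frac1N\log|\varpi_{j,p}|$ converge in $L^1_{\rm loc}$ to the corresponding terms of the height. Since $\log|g_\sigma R|$ is plurisubharmonic near $\sigma$, the mean value inequality gives
\begin{equation}\label{trivial}
\limsup\frac1N\log\Big|\int_{\mathcal C}R\Big|\le\text{level of }\mathcal C.
\end{equation}

Let $B$ be a convex set missing the ends, and let $g_B$ be the product of the $\varpi_{j,p}^{-\eps_j}$ over the strings meeting $B$. The \emph{modes} on $B$ are the coefficients $g=w^kg_B$, $k\in\Z^\dd$. For a mode, $gR$ has no zeros or poles near a given compact part of $B$ when $N$ is large. So $gR=e^{N\Phi_N}$, where up to imaginary constants $\Phi_N$ converges locally uniformly to a holomorphic function $\Phi$. We have
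\begin{equation}\label{mode}
\re\Phi=S_g,\qquad \exp\nabla\Phi=F,\qquad \re\Phi+\im\tau\cdot\im\nabla\Phi=V.
\end{equation}
The last identity follows by integrating
\[-\tfrac1{2\pi}\,dD(e^{2\pi is})=\log|2\sin\pi s|\,d\re s+\im s\,d\arg\sin\pi s\]
along horizontal segments. The gradients of the modes differ by elements of $2\pi i\Z^\dd$. Thus at a critical point exactly one mode has $\nabla\Phi=0$, and its height there is the value.

For regular $\theta$ the critical points are nondegenerate, and they continue analytically in $\theta$. By \eqref{mode}, the derivatives of a critical value are
\begin{equation}\label{deriv}
\partial_\alpha V=-2\pi\im\tau,\qquad \partial_{\beta_j^\pm}V=\pm\eps_j\log|2\sin\pi(\ell_j(\tau)+\beta_j^\pm)|.
\end{equation}

\subsection{The growth of the integrals}

\begin{prop}\label{morse}
Let $\theta$ be regular and let $\mathcal C$ be a $\dd$-cycle. Suppose that the infimum $U$ of the levels of cycles homologous to $\mathcal C$ is finite. Then there is a nonempty set of critical points of value $U$, with continued values $V_i(\theta')$, such that
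\[\max_{b\in\Z^\dd}\ \limsup\frac1N\log\Big|\int_{\mathcal C}e^{2\pi i\,b\cdot\tau}R\Big|=\max_iV_i(\theta')\]
for every sequence \eqref{R} with the same classes and with parameter $\theta'$ close enough to $\theta$.
\end{prop}

\begin{proof}
Call a chain \emph{low} if its level is less than $U-1$.

\step{Step 1: expansion in modes.}
Consider a chain in a convex set $B$ missing the ends. On a simplex $\sigma$, the denominator of $g_\sigma/g_B$ only contains factors $\varpi_{j,p}$ with $\im\ell_j\ne0$ on $\sigma$. Expand these in the geometric series that converge on $\sigma$, and truncate. The chain becomes a low chain plus a finite sum $\sum_kw^kg_B\mathcal C_k$, where the $\mathcal C_k$ have coefficients in $\C[\tau]$. No mode occurs at a height above that of the original coefficient.

Distinct monomials cannot cancel. So wherever the boundary of the original chain vanishes, the boundary of each $w^kg_B\mathcal C_k$ is low. Likewise, a bound above $U-1$ on the height of the original boundary holds for each mode.

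\step{Step 2: local moves.}
Fix a small $\eta>0$. We claim that there are $\rho,\kappa>0$ with the following property for all small $\epsilon>0$. If $\tau_0$ is at distance at least $\eta$ from the critical points, then any cycle $\mathcal C_1$ can be changed inside the ball $B(\tau_0,3\rho)$ to a homologous cycle $\mathcal C_2$ with
\begin{equation}\label{move}
H_{\mathcal C_2}(\tau)\le\max\Big(U-1,\ \max_{|\tau'-\tau|\le\epsilon}H_{\mathcal C_1}(\tau')-\kappa\epsilon\,\mathbf 1_{B(\tau_0,\rho)}(\tau)\Big).
\end{equation}

Suppose first that $\tau_0$ is within distance $\rho_0$ of an end, where $\rho_0$ is chosen below. By regularity there is $\rho_1>0$ such that the ends within distance $\rho_1$ of any point have independent forms. Choose a real vector $v$, from a finite list, with $\eps_j\ell_j(v)=\pm1$ for each such end $\ell_j+\beta_j^\pm\in\Z$ near $\tau_0$. For every coefficient $g$,
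\[\partial_vS_g=\sum_j\eps_j\ell_j(v)\log\Big|\frac{\sin\pi(\ell_j+\beta_j^+)}{\sin\pi(\ell_j+\beta_j^-)}\Big|.\]
The terms are uniformly bounded above, and one of them tends to $-\infty$ with $\rho_0$. So we can fix $\rho_0$ such that $\partial_vS_g\le-1$ on $B(\tau_0,\rho_0)$. Moving in the direction $v$ can only leave strings of poles and enter strings of zeros, so allowed coefficients stay allowed. A cut-off translation along $v$ gives \eqref{move}.

Otherwise $\tau_0$ is at distance more than $\rho_0$ from the ends. Regularity keeps $F(\tau_0)$ uniformly away from $1$. So the gradients of all modes at $\tau_0$ are uniformly bounded below, while their common Hessian is uniformly bounded near $\tau_0$. Hence, for a uniform $\rho$, each mode has a direction in which its height decreases at a definite rate throughout $B(\tau_0,3\rho)$.

Subdivide, and apply Step 1 to the simplices meeting $B(\tau_0,2\rho)$. Move each $\mathcal C_k$ in its own direction, by a translation cut off inside $B(\tau_0,2\rho)$, and add the track of its boundary. This changes the cycle by the boundary of a prism. The part of the boundary that moves is low and stays low. This proves the claim.

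\step{Step 3: reduction to discs.}
Cover the complement of the $\eta$-balls around the critical points by balls $B(\tau_0,\rho/2)$. Split them into finitely many families, in each of which the balls of radius $3\rho$ are disjoint. Start from a representative of level less than $U+\kappa\epsilon/2$, and apply the moves one family at a time. Only finitely many moves meet the cycle. If $\epsilon$ is small, \eqref{move} shows that the resulting cycle has height less than $U-\kappa\epsilon/2$ outside the $\eta$-balls.

Near each critical point expand in modes again. Each mode is now a relative cycle whose boundary has height less than $U-\kappa\epsilon/2$. A small translation moves each non-critical mode below $U$. If $\eta$ and $\epsilon$ were small enough, a critical mode of value different from $U$ is absent or already below $U$. For a critical mode of value $U$, the Morse lemma shows that the relative homology is generated by a descending disc. Therefore $\mathcal C$ is homologous to
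\[\sum_ia_ig_i\,\mathcal D_i+\mathcal C',\]
where $\mathcal C'$ has level less than $U$, the $\mathcal D_i$ are descending discs for the modes $g_i$ at distinct critical points of value $U$, and $0\ne a_i\in\C[\tau]$. The sum is nonempty by the definition of $U$.

\step{Step 4: asymptotics.}
For $\theta'$ near $\theta$ the same homology is allowed, and $\mathcal C'$ and the $\partial\mathcal D_i$ stay below all the $V_i(\theta')$. The inequality $\le$ follows from \eqref{trivial} and the saddle point method.

For the converse, pass to a subsequence on which one fixed index, say $i=1$, has the largest real part of the critical value of $\Phi_{i,N}$. Take coordinates $y$ in which $\Phi_{1,N}$ is a constant minus $\sum y_k^2$. They converge as $N\to\infty$. By interpolation, choose a trigonometric polynomial $f_N$ of bounded degree and bounded coefficients with two properties. It vanishes to high order at the critical points of the other $\Phi_{i,N}$, and $f_N\,d\tau$ agrees to high order with $\overline{a_1}\,dy$ for real $y$ near $0$.

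The leading term of $\int_{\mathcal C}f_NR$ then contains the factor $\int|a_1|^2e^{-N\sum y_k^2}dy$, taken over a real ball, which is at least $N^{-C}$. So $\int_{\mathcal C}f_NR$ has growth rate $\max_iV_i(\theta')$. Along a further subsequence the same holds for one of the monomials of $f_N$.
\end{proof}

\section{The upper bound}\label{s:upper}

\subsection{A deformation of the bracket}\label{s:def}
For an oriented side $d$ of $G'$, with $a$ on its right and $b$ on its left, put
\[L_d=q^{m_d/2}x_a-q^{-m_d/2}x_b,\qquad L_d^{(s)}=\prod_k\big(q^{m_d/2+k}x_a-q^{-m_d/2-k}x_b\big).\]
Here $k=0,-1,\dots,1-s$ for a corner and $k=1,\dots,s$ for an edge. Let $\mathcal I$ consist of the oriented sides of $G'$ and the inner regions, and put $L_a=x_a$ for a region. For $s\in\Z_{\ge0}^{\mathcal I}$ define
\[g_s=\prod_dL_d^{(s_d)}\prod_ax_a^{s_a}.\]
We assume that $n/N$ is near a nondegenerate point and that $s/N$ is small.

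The $k$-th factor of $L_d^{(s)}$ equals $(x_ax_b)^{1/2}(q-q^{-1})[k_d+k]$. So inserting $g_s$ has three effects on \eqref{state}:
\begin{itemize}
\item the binomial of $d$ becomes $\qb{m'_d}{k_d-\eps_ds_d}$, where $m'_d=m_d-\eps_d(s_d+s_{\bar d})$;
\item $\phi_a$ becomes $\phi'_a=\phi_a+2s_a+\sum_{d\in\partial a}(s_d+s_{\bar d})$;
\item the sum is multiplied by a constant of modulus between $C^{-|s|}$ and $C^{|s|}$.
\end{itemize}

Attach a variable $z_h=e^{2\pi i\tau_h}$ to each vertex of $G'$, and set one of them equal to $1$. For $d=(h,h')$ let $\ell_d=\tau_{h'}-\tau_h$ and $u_d=q^{\beta_d}z_{h'}/z_h$. The integers $\beta_d=-\beta_{\bar d}$ are chosen to vanish on a spanning tree and to satisfy $\sum_{d\in\partial a}\beta_d=-\phi'_a$ for inner $a$. Let
\[P_m(u)=\prod_{k=0}^{m-1}(1-q^{2k-m+1}u)=\sum_k\qb mk(-u)^k.\]
Evaluating $P_{m+1}$ and its derivative at a root shows that, for $0\le k\le m$ and any constant $c$,
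\begin{equation}\label{res}
\sum_{l=0}^{m+1}(l+c)\operatorname*{Res}_{u=q^{2l-m-1}}\frac{u^{m-k}\,du}{P_{m+2}(u)}
=\frac{(-1)^k}{2\sin(\pi(m+1)/N)}\qb mk^{-1},
\end{equation}
up to a factor of modulus one that is independent of $k$.

Use $P_{m'_c}$ to generate the corner binomials and \eqref{res} to produce the edge binomials, and impose the flow condition by taking constant terms. The ranges of the corners have shrunk and those of the edges have grown, so \eqref{res} is only used with $0\le k\le m$. We obtain
\begin{equation}\label{int}
|Z_n(g_s)|=e^{O(|s|+\log N)}\Big|\int_{\mathcal C}R\Big|,\qquad R=(\text{a monomial in }z)\cdot\frac{\prod_cP_{m'_c}(u_c)}{\prod_eP_{m'_e+2}(u_e)}.
\end{equation}
The products run over the sides of $G'$, and $R$ has the form \eqref{R} up to a unimodular constant.

The cycle $\mathcal C$ is a product of circles. The variable $\tau_h$ at the tail of each edge $e$, except the fixed one, runs over $\R/\Z$. The form $\ell_e$ runs over a thin loop around the string $(e,0)$. The coefficient of $\mathcal C$ is
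\begin{equation}\label{coef}
\prod_e\Big(\ell_e\prod_p\frac{\varpi_{e,p}}{1-e^{-2\pi ipN}}\Big),
\end{equation}
where $p$ runs over the nonzero indices whose strings meet the loop or its interior. The factor $\ell_e$ supplies the weight $l+c$. The other factors equal $1$ at the poles of the string $(e,0)$ and cancel the poles of the other strings. This works when $N$ is irrational. It also works when $N=r/2$ and all $\nu_e$ are near $1$, since then only $p=\pm1$ occur.

Suppose $(n,s)/N\to(\nu,\varsigma)$. We record four facts.
\begin{enumerate}
\item[(a)] The parameter $\theta(\nu,\varsigma)$ is linear. The map $\varsigma\mapsto\theta(\nu,\varsigma)$ is onto, modulo real translations of $\tau$. Indeed $s_d+s_{\bar d}$ controls the length of a string, the $s_d-s_{\bar d}$ control $\alpha$, and the $s_a$ control the positions of the strings.
\item[(b)] Hence there is a nonzero trigonometric polynomial $\mathcal R(\nu,\varsigma)$ outside whose zeros $\theta(\nu,\varsigma)$ is regular.
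\item[(c)] Replacing $(s_d,s_{\bar d})$ by $(s_d+1,s_{\bar d}-1)$ multiplies $R$ by $\pm u_d^{\eps_d}$. So the monomials of Proposition \ref{morse} amount to bounded changes of $s$. The classes of the $b_j$ only depend on $n$ and $s$ modulo $4$.
\item[(d)] A critical point for $\theta(\nu,0)$ gives a solution $\zeta_d=u_de^{-\pi i\eps_d\mu_d}$ over $\nu$, and its value is $\frac1{2\pi}\sum_dD(\zeta_d)$. The second equation of Definition \ref{sol} is \eqref{phase}. The third is $F=1$, because $\sum\eps_d\mu_d=0$ at each vertex. A removed corner contributes only the lowest or the highest term of $P_m(u_d)$, which gives the limits in that definition.
\end{enumerate}

\subsection{Generic colorings}
Let $\mathcal R_0(\nu,\varsigma)$ be the first homogeneous term, in the Taylor expansion of $\mathcal R$ in $\varsigma$, that is not identically zero.

For each $\iota\in\mathcal I$ we define a homogeneous polynomial $c_\iota$ in the face variables. If $L_\iota$ involves an inner vertex $v$, let $c_\iota$ be $Q_v$ evaluated at the root $x_v$ of $L_\iota$. Then
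\begin{equation}\label{bez}
c_\iota=L_\iota\cdot(\text{a linear form})+Q_v.
\end{equation}
Otherwise let $c_\iota=L_\iota$. For a corner at an outer vertex $v$ we first eliminate $x_v$, which is a fixed multiple of both $x_{f_0}$ and $x_{f_1}$, so that $c_\iota$ becomes a multiple of the form $L_d$ of an edge at $v$. We write $c_\iota^\nu$ for the limit of $c_\iota$ as $n/N\to\nu$.

\begin{lem}\label{generic}
There is a nonzero trigonometric polynomial $\Xi$ with the following property. If all $\mu_c\ge0$ and $\Xi(\nu)\ne0$, then $\nu$ is nondegenerate, $\mathcal R_0(\nu,\cdot)\ne0$, and no $c_\iota^\nu$ vanishes on the upper left entries of matrices as in Lemma \ref{ops}(2).
\end{lem}

We call such $\nu$ \emph{generic}.

\begin{proof}
Only the last property needs an argument. The group $\pi_1(H)$ is free, and its character variety is irreducible of dimension $E$. Adjoin variables $\lambda_e$ such that $\lambda_e^4+\lambda_e^{-4}$ is the trace of the meridian of $e$; they stand for $e^{\pi i\nu_e/4}$. We get a finite flat cover $\mathcal X$, each component of which dominates the character variety. Each $c_\iota$ is a regular function on the part of $\mathcal X$ where $\lambda_{e_0}^8\ne1$.

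Each $c_\iota$ is a nonzero homogeneous polynomial in the three face variables $x_1,x_2,x_3$ at some inner vertex, with coefficients depending on the three $\lambda_e$ there. At most one of these faces is outer, say the first. We may take $g_1$ diagonal and $g_1^{-1}g_2$, $g_1^{-1}g_3$ arbitrary. This shows that $x_2/x_1$, $x_3/x_1$ and the three meridian traces are algebraically independent. So $c_\iota$ vanishes on no component of $\mathcal X$. Its zero set has dimension less than $E$, and therefore projects into a hypersurface of the space of the $\lambda_e$.
\end{proof}

\begin{prop}\label{upgen}
Let $N\to\infty$ in a fixed irrational class modulo $1$, and let $n/N$ tend to a generic $\nu$. Then
\[\limsup\frac1N\log|\psi(n)|\le B(\nu):=\frac1\pi\Big(\Vol(\overline\Gamma)-\frac12\sum_v\vartheta_v\Big).\]
\end{prop}

\begin{proof}
Let $\mathcal E(\nu)$ be the supremum of the left side over all sequences with $n/N\to\nu$. It is upper semicontinuous and locally bounded above. Suppose $\mathcal E(\nu_*)>B(\nu_*)$ at a generic point $\nu_*$.

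For large $K$, the function $\mathcal E-K|\cdot-\nu_*|^2$ has a local maximum at a nearby generic point $\nu_0$ with $\mathcal E(\nu_0)>B(\nu_0)$. Put $\varphi=K|\cdot-\nu_*|^2+|\cdot-\nu_0|^2$. We will find a solution over $\nu_0$ with $\frac1{2\pi}\sum D(\zeta_d)=\mathcal E(\nu_0)$, contradicting Proposition \ref{geom}.

Order $\mathcal I$ with the sides first, then the vertices, then the faces. Choose rapidly increasing large integers $w_\iota$, so that one monomial of $\mathcal R_0(\nu_0,\cdot)$ dominates the others on the box $\mathcal B=\prod[w_\iota/3,4w_\iota]$. Then $\mathcal R_0(\nu_0,\cdot)$ has no zero on $\mathcal B$. Put $c=\prod_\iota(c_\iota^{\nu_0})^{w_\iota}$. Below, $\delta>0$ is small, $M=\lfloor\delta N\rfloor$, and the constants do not depend on $\delta$.

\step{Step 1: inserting $c^M$ costs at most $C^M$.}
Let $\varrho$ be a smooth cutoff function equal to $1$ near $\nu_0$, with small support. Consider the vector $\Psi(n)=\varrho(n/N)e^{-N\varphi(n/N)}\psi(n)$ in $\ell^2$ of the lattice of colorings with even sums at the vertices. Along a subsequence, $\frac1N\log\|\Psi\|\to\mathcal E(\nu_0)-\varphi(\nu_0)$ and
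\begin{equation}\label{conc}
|\Psi(n)|\le e^{-N|n/N-\nu_0|^2+o(N)}\|\Psi\|.
\end{equation}
We may also assume that the normalized squared Fourier transform of $\Psi$ converges to a probability measure $\mathsf m$ on the dual torus.

For a difference operator $O$ put $\widetilde O=\varrho\,e^{-N\varphi}Oe^{N\varphi}$. By \eqref{conc}, $\|\widetilde O\Psi\|^2/\|\Psi\|^2$ tends to the integral, against $d\mathsf m(y)$, of the squared modulus of the symbol at $(\nu_0,\nabla\varphi(\nu_0)+iy)$. If $O\psi=0$ this limit is $0$. So Lemma \ref{ops}(2) applies on the support of $\mathsf m$. By Lemma \ref{generic}, the operator $P=\widetilde{c(X)}$ satisfies $\|P\Psi\|\ge\|\Psi\|/C$.

The coefficients of $P$ are uniformly Lipschitz in $n/N$, so $\|PP^*-P^*P\|\le C/N$. Put $\Psi_k=P^k\Psi$ and $\mathsf r_k=\|\Psi_{k+1}\|^2/\|\Psi_k\|^2$. From $\|\Psi_{k+1}\|^2\le\|P^*\Psi_{k+1}\|\,\|\Psi_k\|$ we get $\mathsf r_k\le\mathsf r_{k+1}+C/N$. Hence $\|P^M\Psi\|\ge C^{-M}\|\Psi\|$ when $\delta$ is small.

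Choose $n$ maximizing $|P^M\Psi(n)|$. By \eqref{conc}, $|n/N-\nu_0|\le C\sqrt\delta$, so the cutoff plays no role at $n$. With $\mathfrak m=e^{N\varphi(n/N)}\|\Psi\|$, Lemmas \ref{ops}(1) and \ref{growth} give, for large $N$,
\begin{equation}\label{two}
|Z_n(c^M)|\ge C^{-M}\mathfrak m,\qquad |Z_n(Q_v^jg)|\le\delta^{j/2}C^M\|g\|\,\mathfrak m\quad\text{in degrees }O(M).
\end{equation}
Along a further subsequence $n/N\to\nu_\delta$ and $\frac1N\log\mathfrak m\to\mathcal E_\delta$. As $\delta\to0$ we have $\nu_\delta\to\nu_0$ and $\mathcal E_\delta\to\mathcal E(\nu_0)$.

\step{Step 2: from $c^M$ to some $g_s$.}
In each factor of $c^M$ replace $c_\iota^{\nu_0}$ by $c_\iota$ plus an error of norm $O(\sqrt\delta)$. Use \eqref{bez} where it applies, and expand. Then convert powers of $L_d$ by Newton interpolation:
\[L_d^k=\sum_{l\le k}a_{k,l}\,x_b^{k-l}L_d^{(l)},\qquad |a_{k,l}|\le2^k(C\delta)^{k-l}.\]
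The bound holds because each factor of $L_d^{(l)}$ is a unimodular multiple of $L_d+O(\delta)x_b$.

Call the following factors \emph{small}: each $Q_v$, each error, and each of the $k-l$ factors $O(\delta)x_b$. By \eqref{two}, the terms with more than $M$ small factors contribute at most $\delta^{M/C}C^M\mathfrak m$. For small $\delta$ this is less than half of $|Z_n(c^M)|$.

In the other terms, expand the small factors and the linear forms of \eqref{bez} in monomials. We get a combination of the $g_s$ whose coefficients have total modulus at most $C^M$. The exponent $s_\iota$ is at least $(w_\iota-1)M$. It is at most $(2w_\iota+\sum_{\iota'<\iota}w_{\iota'}+2)M$, since the linear form attached to $\iota$ only involves variables that do not precede $\iota$. So $s/M\in\prod[w_\iota/2,3w_\iota]$, and some such $s$ satisfies $|Z_n(g_s)|\ge C^{-M}\mathfrak m$.

\step{Step 3: a critical point with bounded derivatives.}
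Keep the sequence $n$. For $\varsigma\in\delta\mathcal B$, let $\mathcal F(\varsigma)$ be the supremum of $\limsup\frac1N\log|\int_{\mathcal C}R|$ over the sequences with $s/N\to\varsigma$. It is upper semicontinuous. By \eqref{int} and \eqref{two}, $\mathcal F\le\mathcal E_\delta+C\delta$. By Step 2, $\mathcal F(\varsigma_1)\ge\mathcal E_\delta-C\delta$ at a point $\varsigma_1$ whose distance from the boundary of $\delta\mathcal B$ is at least $\delta/C$.

So for some $K'$ independent of $\delta$, the function $\mathcal F-K'|\cdot-\varsigma_1|$ attains its maximum at an interior point $\varsigma_2$, and $\mathcal F(\varsigma_2)=\mathcal E_\delta+O(\delta)$. The parameter $\theta(\nu_\delta,\varsigma_2)$ is regular for small $\delta$, by the choice of $\mathcal B$.

Take a sequence with constant classes that realizes $\mathcal F(\varsigma_2)$. By \eqref{trivial} the corresponding $U$ is finite. Proposition \ref{morse} and fact (c) give a critical point $\tau_\delta$ of value $\mathcal F(\varsigma_2)$ whose continued value is at most $\mathcal F$ near $\varsigma_2$. Since $\mathcal F\le\mathcal F(\varsigma_2)+K'|\cdot-\varsigma_2|$, the gradient of this value in $\varsigma$ has norm at most $K'$.

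\step{Step 4: the limit.}
Critical values are unchanged by real translations of $\tau$. So by (a), all the derivatives \eqref{deriv} at $\tau_\delta$ are bounded independently of $\delta$. Hence $\tau_\delta$ stays in a compact set and stays away from the ends. Any limit point as $\delta\to0$ is a critical point for $\theta(\nu_0,0)$ of value $\mathcal E(\nu_0)$. By (d) it gives the required solution.
\end{proof}

\subsection{Arbitrary colorings}
We pass to Costantino's normalization \cite{Cos},
\[W(n)=\langle\Gamma,n\rangle\frac{\prod_e[n_e]!}{\prod_c[m_c]!}=\sum_{\text{states}}\omega(k)\prod_d\big([k_d]!\big)^{-\eps_d},\]
where $d$ runs over all oriented sides of $G$. We put $W(n)=0$ if $n$ is not admissible. The square of the last product is a product of quantum binomials, two for each vertex of $G$. Hence each term is a Laurent polynomial in $q^{1/2}$. Moreover, if $|n|=O(r)$, then
\begin{equation}\label{crude}
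|W(n)|\le e^{Cr}\qquad\text{for }q=e^{2\pi i\xi/r},\ |\xi-1|\le1.
\end{equation}

The next lemma, a version of the $q$-Lucas theorem, moves a coloring onto a generic ray.

\begin{lem}\label{lucas}
Let $\mathcal H\subset\R^E$ be a finite union of affine hyperplanes. There are a constant $C$ and a finite set $\mathcal M$ of admissible colorings outside $\mathcal H$ such that, at $q=e^{2\pi i/r}$,
\[|W(n)|\le C\max_{M\in\mathcal M}|W(n+rM)|\]
for all odd $r$ and all $r$-admissible $n$.
\end{lem}

\begin{proof}
Since $W$ only depends on $q$, we may choose $q^{1/2}$ to be an $r$-th root of unity here. Write a state for $n+rM$ as $k+rK$, with $0\le k_d<r$. As $q\to e^{2\pi i/r}$ we have $[k+rK]!\sim K!\,[k]!\,([r]!)^K$. So the term of this state vanishes, unless no carry occurs when corner labels are added to give edge labels.

If there is no carry, $K$ is a state for some coloring $M'$, and $k$ is a state for $n+r(M-M')$ with $M-M'\in\{0,1\}^E$. The term is then the product of the term of $k$ at $q$ and the term of $K$ at $q=1$. Conversely, every such pair $(k,K)$ occurs.

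By Westbury's theorem \cite{Wes} (see also \cite{GV}), the generating series of $W$ at $q=1$ is $\mathcal P^{-2}$. Here $\mathcal P(y)$ is the sum of $\prod_{e\in\gamma}y_e$ over the $2$-regular subgraphs $\gamma$ of $\Gamma$, including the empty one. Therefore
\[\sum_MW(n+rM)\,y^M=A(y)/\mathcal P(y)^2,\]
where $A$ has degree at most one in each variable and $A(0)=W(n)$.

We claim that no nonzero $A$ of this form has all the exponents of $A/\mathcal P^2$ in $\mathcal H$. Since such polynomials form a finite-dimensional space, $A(0)$ is then a fixed linear combination of finitely many coefficients with $M\notin\mathcal H$, and the lemma follows.

The polynomial $\mathcal P$ is irreducible. Indeed, two factors would involve disjoint sets of variables, and the edges of each face would all lie in one of the two sets. Also, the exponents of $\mathcal P$ span $\R^E$: the two faces along $e$ and the boundary of their union combine to twice the basis vector of $e$. So for a nonzero linear form $\lambda$, the polynomial $\lambda(y\partial_y)\mathcal P$ is nonzero. It has no constant term, and it is not divisible by $\mathcal P$.

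Now $A/\mathcal P^2$ has a pole along $\mathcal P=0$, and each operator $\lambda(y\partial_y)+\mathrm{const}$ raises the order of this pole. If all exponents lay in $\mathcal H$, a product of such operators would annihilate $A/\mathcal P^2$. This proves the claim.
\end{proof}

\begin{prop}\label{upper}
We have $\limsup_{r\to\infty}\frac\pi r\log\max_n|Y_r(\Gamma,n)|\le\Vol(\overline\Gamma)$.
\end{prop}

\begin{proof}
It suffices to consider $r$-admissible colorings with $2n/r\to\nu$. Put
\[B'(\nu)=\frac1\pi\Big(\Vol(\overline\Gamma)+\frac12\sum_c\Lambda(\pi\mu_c)-\frac12\sum_v\Lambda(\pi\sigma_v)\Big).\]
Since $Y_r=\pm W^2\prod_c[m_c]!/\prod_v[T_v+1]!$, by \eqref{fact} we must show that $\limsup\frac2r\log|W(n)|\le B'(\nu)$. Also by \eqref{fact}, Proposition \ref{upgen} holds with $W,B'$ in place of $\psi,B$.

For $M$ outside a finite union of hyperplanes, the distinct frequencies of $\Xi$ take distinct values on $\tilde\nu=\nu+2M$. Then $\xi\mapsto\Xi(\xi\tilde\nu)$ is not identically zero. By Lemma \ref{lucas}, it is enough to bound $W(n+rM)$ for one such admissible $M$ at a time. Note that $B'(\tilde\nu)=B'(\nu)$.

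Let $f_r(\xi)=\frac2r\log|W(n+rM)|$, evaluated at $q=e^{2\pi i\xi/r}$. This function is subharmonic, and by \eqref{crude} it is at most $C$ on the disc $|\xi-1|\le1$. For real $\xi$ we have $N=r/(2\xi)$, and $(n+rM)/N\to\xi\tilde\nu$.

Fix $\epsilon>0$. For small $\eta$, the points $\xi\tilde\nu$ with $\xi\in J=[1+\eta/2,1+\eta]$ are generic. Let $\mathcal K$ be a small compact neighborhood of them. For each irrational class of $N$, Proposition \ref{upgen} and compactness give
\[\tfrac1N\log|W(n')|\le B'(n'/N)+\epsilon\qquad\text{for }n'/N\in\mathcal K,\]
once $N$ exceeds a threshold depending on the class. Some threshold works for a set of classes of measure at least $1/2$. As $r\to\infty$, the class of $r/(2\xi)$ becomes equidistributed for $\xi\in J$. Hence, for small $\eta$ and large $r$, we have $f_r\le B'(\nu)+2\epsilon$ on a closed set $J_r\subset J$ of measure at least $\eta/5$.

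The potential $p(\xi)=|J_r|^{-1}\int_{J_r}\log|\xi-y|\,dy$ is continuous, and harmonic off $J_r$. It satisfies $p\ge\log\eta-C$ everywhere, $p\ge-C$ on $|\xi-1|=1$, and $p(1)\le\log\eta$. The maximum principle gives
\[f_r(1)\le B'(\nu)+2\epsilon+C\,\frac{p(1)-\log\eta+C}{\log(1/\eta)}\le B'(\nu)+2\epsilon+\frac C{\log(1/\eta)},\]
with $C$ independent of $\eta$ and $r$. Let $r\to\infty$, then $\eta\to0$, then $\epsilon\to0$.
\end{proof}

\section{Sharpness}\label{s:sharp}

\begin{prop}\label{lower}
There are even $r$-admissible colorings $n$, with $n_e/r\to1/2$ for all $e$, such that
$\liminf\frac\pi r\log|Y_r(\Gamma,n)|\ge\Vol(\overline\Gamma)$.
\end{prop}

\begin{proof}
Let $N=r/2$ and let $\eta>0$ be small. Choose a generic $\nu$ within $\eta/100$ of the point with $\nu_{e_0}=1+\eta$ and $\nu_e=1+2\eta$ otherwise. Then choose $\varsigma$ with positive entries, as small as needed in terms of $\nu$, so that $\theta(\nu,\varsigma)$ is regular. For every large odd $r$ take $n$ and $s$ divisible by $4$, with $(n,s)/N\to(\nu,\varsigma)$. We will bound from below the number $U$ of Proposition \ref{morse} for the cycle in \eqref{int}.

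\step{Step 1: angles.}
Put the vertex $e_0$ of $P_\Gamma$ at infinity in the upper half-space. The inner regions become hemispheres. For an inner region $a$ and a corner $d\in\partial a$, let $A^0_d$ be half the angle that the corresponding edge of $P_\Gamma$ subtends at the center of $a$. Put $A_d^0=0$ on all other oriented sides of $G'$. Then $\sum_{d\in\partial a}A^0_d=\pi$ for inner $a$, and $A^0_d+A^0_{\bar d}=\pi/2$ on corners. Both angles are positive on a corner between two inner regions, which we call an \emph{inner corner}. Coning from infinity \cite{Mil} gives
\begin{equation}\label{milnor}
\Vol(\overline\Gamma)=\sum_{\text{inner corners}}\big(\Lambda(A^0_d)+\Lambda(A^0_{\bar d})\big).
\end{equation}

There are angles $A_d=A_d^0+O(\eta)$, all positive, with the same sums on inner regions, and with $A_d+A_{\bar d}$ equal to $\pi(1-\mu_c)$ on corners and to $\pi(\nu_e-1)$ on edges. Indeed, these totals add up to $\pi(E-2)+\pi(\nu_{e_0}-1)$. Distribute the excess $\pi(\nu_{e_0}-1)$ among the angles of the outer regions, and split the total equally on the edges between inner regions. The resulting errors on the inner regions sum to zero. They can be corrected along the inner corners, which connect all inner regions because $\Gamma$ is polyhedral.

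The numbers $\zeta_d=e^{2iA_d}$ satisfy the first two equations of Definition \ref{sol}. So $\zeta_d=u_de^{-\pi i\eps_d\mu_d}$ at some real point $\tau_0$. Positivity of the angles says that $\tau_0$ lies on no string of a corner, and in the interior of exactly two strings of each edge. This persists for small $\varsigma$.

\step{Step 2: an intersection number.}
The plane $\Pi=\tau_0+i\R^\dd$ misses the ends. Write $\varpi_{e,0}=1-\omega_e$. Since $e^{2\pi iN}=-1$, we have $g_\Pi=\prod_e(1-\omega_e^2)$. Consider the mode $g=g_\Pi\prod_e\omega_e^{-1}$.

At a point of $\Pi$, any allowed coefficient has an expansion in modes, as in the proof of Proposition \ref{morse}. The coefficient of $g$ in it is an element of $\C[\tau]$, and it is locally constant along a simplex. Counting the intersections of a cycle with $\Pi$, with these weights, gives a homology invariant. If this invariant is nonzero, then every homologous cycle contains the mode $g$ at some point of $\Pi$, and so $U\ge\inf_\Pi S_g$.

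For our cycle the count is a product over the edges. The loop of $e$ surrounds two integer translates of $\ell_e(\tau_0)$, and passes above and below each of them. Move both translates to one point. By \eqref{coef}, the two coefficients, divided by $1-\omega^2$, become
\[\frac{\ell\,(1+\omega)}{4(1-\omega)}\qquad\text{and}\qquad\frac{(\ell\pm1)(1-\omega)}{4(1+\omega)},\]
where $\omega=\pm\omega_e$ and $\ell\in\ell_e+\Z$. The differences between their expansions on the two sides of the real axis are $\frac\ell2\sum_{k\in\Z}\omega^k$ and $\frac{\ell\pm1}2\sum_{k\in\Z}(-\omega)^k$. The total coefficient of $\omega^{-1}$ is $\mp\frac12$. So the invariant is nonzero.

\step{Step 3: the height on $\Pi$.}
Give every inner region the height $n_{e_0}/4$. This defines a real flow with the prescribed values on the removed sides. Therefore $\alpha\cdot\tau=\sum_j\kappa_j\ell_j(\tau)$, where, up to $O(|\varsigma|)$, we have $|\kappa_j|=\nu_{e_0}/4$ on the sides bordering $f_0$ or $f_1$, and $\kappa_j=O(\eta)$ on the other sides.

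So on $\Pi$ the height $S_g$ is a sum of functions $S_j(y)$ of $y=\im\ell_j$. Each is an even function plus the linear term $-2\pi\kappa_jy$. Up to $O(|\varsigma|)$, the even part has slope $\pi\mu_c$ at infinity for a corner, and $\pi(2-\nu_e)$ for an edge. By our choice of $\nu$ these slopes exceed $2\pi|\kappa_j|$, so each $S_j$ attains its minimum.

On an inner corner the even part increases with $|y|$. As $\eta\to0$ the minimum therefore tends to $\frac1\pi(\Lambda(A_d^0)+\Lambda(A_{\bar d}^0))$. On any other side, the last identity of \eqref{mode}, in one variable, shows that the minimum equals $\frac1{2\pi}(D(\zeta)+D(\zeta'))$. Here the arguments of $\zeta,\zeta'$ are $2A_d$ and $2A_{\bar d}$, up to $O(|\varsigma|)$, and so lie within $O(\eta)$ of $\pi\Z$. Since $D$ is continuous on $\C P^1$ and vanishes on the real circle, this minimum tends to $0$. By \eqref{milnor},
\[U\ge\Vol(\overline\Gamma)/\pi-o(1)\qquad\text{as }\eta\to0.\]

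\step{Step 4: conclusion.}
Apply Proposition \ref{morse} to an arbitrary subsequence of the odd integers. Then use fact (c), \eqref{int} and Lemma \ref{growth}. If $\varsigma$ is small enough, we find
\[\liminf_{r\to\infty}\frac1N\log\max_{|n'/N-\nu|\le\eta}|\psi(n')|\ge U-\eta.\]
These colorings are $r$-admissible, and $\vartheta_v\to0$ as $\nu\to(1,\dots,1)$. Letting $\eta\to0$ slowly with $r$ gives the stated growth of $Y_r$.

It remains to make the colors even. Replacing $n_e$ by $r-2-n_e$ along the boundary of a face does not change $|Y_r|$. To see this, insert in the face a circle of color $r-2$, whose value is $1$, and fuse it with the boundary (compare \cite[Lemma A.3]{DKY}). The odd edges form a cycle modulo $2$, hence a sum of face boundaries, so these operations make all colors even.
\end{proof}

Propositions \ref{upper} and \ref{lower} now yield our main result.

\begin{teo}\label{main}
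Let $\Gamma$ be a polyhedral graph whose vertices are all trivalent, or whose faces are all triangles. Then
\[\lim_{r\to\infty}\frac\pi r\log\max_n|Y_r(\Gamma,n)|=\Vol(\overline\Gamma).\]
\end{teo}

\begin{proof}
The trivalent case has just been proved. For the other case we use duality, as in \cite[Section 4]{Bel}. Barrett's Fourier transform \cite{Bar} expresses each value of $Y_r(\Gamma^*,\cdot)$ as a combination of the values of $Y_r(\Gamma,\cdot)$, with polynomially bounded coefficients, and conversely. So the two maxima have the same growth rate. Moreover $P_{\Gamma^*}=P_\Gamma$.
\end{proof}

\begin{cor}\label{class}
Consider the smallest class of polyhedral graphs that contains those with at most one non-trivalent vertex, and is closed under duality and under vertex sums at trivalent vertices. Every $\Gamma$ in this class satisfies, uniformly in $n$,
\[\frac\pi r\log|Y_r(\Gamma,n)|\le\Vol(\overline\Gamma)+o(1).\]
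\end{cor}

\begin{proof}
Suppose $v$ is the only non-trivalent vertex. Remove $v$ from $\Gamma$ and from its mirror image, and join corresponding edges. This gives a trivalent polyhedral graph $D\Gamma$, and $P_{D\Gamma}$ is the double of $P_\Gamma$ along the face $v$. Fusing the joined edges shows that $|Y_r(D\Gamma,(n,n))|=|Y_r(\Gamma,n)|^2$. So the bound follows from Theorem \ref{main}.

Duality preserves the bound, as above. Under a vertex sum at trivalent vertices $Y_r$ is multiplicative \cite[Section 2]{Bel}. The volume is additive, because the two polyhedra are glued along an ideal triangle.
\end{proof}

Blowing up a vertex is a vertex sum with a tetrahedron, and subdividing a triangle is the dual operation. So this class contains the family of \cite{Bel}.

\section{The Turaev--Viro Volume Conjecture}\label{s:tv}

Let $\Gamma$ be a polyhedral graph with $k$ vertices. As in Section \ref{s:vol}, let $M_\Gamma$ be the manifold obtained from $P_\Gamma$ by doubling twice. It is hyperbolic, has one cusp for each edge of $\Gamma$, and has volume $4\Vol(\overline\Gamma)$.

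\begin{teo}\label{tv}
If the vertices of $\Gamma$ are all trivalent, or its faces are all triangles, then Conjecture \ref{cy} holds for $M_\Gamma$.
\end{teo}

\begin{proof}
We follow the deduction in \cite[Section 5]{Bel}. The first doubling gives a handlebody of genus $k-1$ with one curve on its boundary for each edge. So $M_\Gamma$ is the complement of a link $L$ in $\#^{k-1}(S^1\times S^2)$. The chainmail construction of \cite[Sections 4 and 5]{Bel}, which applies to any planar graph, shows that the Reshetikhin--Turaev invariant of $L$ colored by $n$ equals $Y_r(\Gamma,n)$, up to a normalizing factor of modulus $r^{O(1)}$.

By \cite[Proposition 5.3]{BDKY}, $TV_r(M_\Gamma)$ is a constant multiple of the sum of the squared moduli of these invariants. Hence
\[TV_r(M_\Gamma,e^{2\pi i/r})=r^{O(1)}\sum_n|Y_r(\Gamma,n)|^2.\]
The sum has polynomially many non-negative terms. By Theorem \ref{main},
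\[\lim_{r\to\infty}\frac{2\pi}r\log TV_r(M_\Gamma,e^{2\pi i/r})=4\Vol(\overline\Gamma)=\Vol(M_\Gamma).\qedhere\]
\end{proof}

\end{document}
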